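\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}

\title[A short proof of the level--conductor formula]{A short proof of the level--conductor formula for modular abelian varieties over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Jim\'enez and Guitart expressed the conductor of an absolutely simple factor of a modular abelian variety $A_f$, over the endomorphism field $L$, in terms of the level of $f$ and the conductor of $L$. We give a short proof that compares the conductors of $A_f$ over $\Q$ and over $L$ directly from the definition. It uses no restriction of scalars, no discriminants and no formulas for the levels of twists. It also removes a parity hypothesis and corrects a constant in the original statement.
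\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S_2(N,\eps)$ be a newform without complex multiplication, and let $A=A_f$ be the associated abelian variety over $\Q$. Let $L$ be the smallest field of definition of all endomorphisms of $A$, and let $B$ be a simple quotient of $A$ over $L$, with conductor $\cN_L(B)$. The field $L$ is abelian over $\Q$ (see Lemma~\ref{basic}). Write $\ff_K\in\Z_{>0}$ for the conductor of an abelian field $K$, and put
\[
c=\begin{cases}
2&\text{if $v_2(\ff_L)=3$ and $v_2(\ff_K)=2$ for some $K\subseteq L$,}\\
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}
Suppose that $\eps^2=1$ or that $N$ is squarefree. Then $c\,\ff_L$ divides $N$, and $\cN_L(B)$ is generated by the rational integer
\[
\Bigl(\frac{N}{c\,\ff_L}\Bigr)^{\dim B}.
\]
In particular, $c=1$ if $N$ is odd or squarefree.
\end{theorem}

\subsection*{Previous work}
This is the Main Theorem of Gonz\'alez-Jim\'enez and Guitart \cite{GG}, who treat three cases: $N$ odd and $\eps^2=1$; $N$ squarefree; and $\eps=1$. One correction is needed. When $c=2$, the statement in \cite{GG} has the factor $2$ in place of $2^{\dim B}$. The computation in the proof of \cite[Proposition~10]{GG} does give $2^{\dim B}$, and Section~\ref{constant} shows that the exponent cannot be omitted.

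The proof in \cite{GG} is the only one I know of. It first decomposes $\operatorname{Res}_{L/\Q}B$ into varieties $A_{f\otimes\chi}$. This step uses Ribet's theory of inner twists, the Gonz\'alez--Lario description of $L$, the structure of $\End(B)$, a theorem of Guitart and Quer, and an orbit count. Milne's formula, Carayol's theorem and the conductor--discriminant formula then give the norm of $\cN_L(B)$ in terms of the levels of the twists $f\otimes\chi$. These levels are found case by case, using results of Atkin and Li for squarefree $N$. Finally the ideal is recovered from its norm. The related problem of the level of a real quadratic base change is treated in \cite{Ch}, by a case analysis of local representations.

\subsection*{What is new}
The proof below keeps Carayol's theorem and dispenses with all the other steps just listed. We work with $A$ instead of $B$, because $A$ is defined over $\Q$ and is simple there. If $\eps^2=1$, simplicity forces the Tate module of $A$ to be isomorphic to its twist by every character of $\Gal(L/\Q)$. As a result, the spaces of invariants in the definition of the conductor cancel when we compare $\Q$ with $L$, and we never have to compute them. If $N$ is squarefree, an argument with $2\times2$ matrices shows that the conductor over $L$ is trivial wherever $L$ ramifies. The case of even $N$ and $\eps$ of order $2$ needs no extra work.

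\section{Standard facts}

Put
\[
G=\Gal(\Qb/\Q),\quad H=\Gal(\Qb/L),\quad \Gamma=G/H,\quad D=\End(A_{\Qb})\otimes\Q,\quad g=\dim A.
\]
By the definition of $L$, the finite group $\Gamma$ acts faithfully on $D$. For a prime $\ell$, let $V=T_\ell(A)\otimes_{\Z_\ell}\Qb_\ell$. Then $D\subseteq\End(V)$, and $G$ acts on $D$ by conjugation. In particular, an element of $G$ that acts trivially on $V$ lies in $H$. We regard Dirichlet characters as characters of $G$.

\subsection*{The variety $A$}
\begin{enumerate}
\item[(A1)] $A$ is simple over $\Q$, and the coefficient field $E$ of $f$, of degree $g$, embeds in $\End_\Q(A)\otimes\Q$. The eigenspaces $V_1,\dots,V_g$ of $E$ on $V$ are two-dimensional representations of $G$. The determinant of $V_i$ is the cyclotomic character times a Galois conjugate $\eps_i$ of $\eps$. See \cite[\S\S6.6, 9.5]{DS} and \cite[Corollary~4.2]{R80}.
\item[(A2)] Since $f$ has no complex multiplication, each $V_i$ is irreducible under every open subgroup of $G$ \cite[\S4]{R77}.
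\item[(A3)] (Carayol) The conductor exponent of each $V_i$ at a prime $q\ne\ell$ is $v_q(N)$. See \cite{Ca} and \cite[Theorem~3.1]{DDT}.
\end{enumerate}

\subsection*{Conductors}
Let $\fq$ be a prime of $L$ above $q\neq\ell$, with ramification index $e$, and choose a place of $\Qb$ above $\fq$. Let $I^u\subset G$, for $u>-1$, be its ramification groups in the upper numbering. Thus $I^u$ is the inertia group $I$ for $-1<u\le0$. Let $\Gamma^u$ be the image of $I^u$ in $\Gamma$, and let $n(u)=|\Gamma^u|$, so that $n(0)=e$.

The conductor exponent at $q$ of an $\ell$-adic representation $W$ of $G$ is
\begin{equation}\label{overQ}
a_q(W)=\int_{-1}^\infty\codim W^{I^u}\,du .
\end{equation}
This is the usual definition written in the upper numbering \cite[Theorem~1]{Ul}. The conductor of an abelian variety is that of its Tate module. Over $L$, the ramification group with upper index $\psi(u)$ is $I^u\cap H$, where $\psi$ is the Herbrand function, with $\psi(-1)=-1$ and slope $e/n(u)$ \cite[IV, \S\S1, 3]{Se}. So the same definition over $L$ reads
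\begin{equation}\label{overL}
a_\fq(W|_H)=e\int_{-1}^\infty\frac{\codim W^{I^u\cap H}}{n(u)}\,du .
\end{equation}

When $\Gamma$ is abelian, reciprocity gives a surjection $\Z_q^\times\to\Gamma^0$ that maps $1+q^{\lceil u\rceil}\Z_q$ onto $\Gamma^u$ for $u>0$ \cite[XV, \S2]{Se}. Hence
\begin{equation}\label{length}
v_q(\ff_L)=\text{the length of }\{u>-1: n(u)>1\}.
\end{equation}

\section{Two lemmas}

The first lemma is well known (see \cite{R80}). We prove it so as not to rely on the theory of inner twists.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] $A$ is isogenous over $L$ to a power of $B$.
\item[(b)] $\Gamma$ is abelian, and it is killed by $2$ if $\eps^2=1$.
\item[(c)] $\eps$ is trivial on $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $B$-isotypic part $A'$ of $A_L$ is stable under $E$, so $H_1(A'(\C),\Q)$ is a nonzero $E$-vector space. Hence $T_\ell(A')\otimes\Qb_\ell$ meets every $V_i$ nontrivially. By (A2) it contains every $V_i$, so $A'=A_L$.

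(b) The group $\Gamma$ acts faithfully on $\End_H(V)=\bigoplus_{i,j}\Hom_H(V_i,V_j)$, since this space contains $D$. By (A2) and Schur's lemma, each nonzero summand is a line spanned by an isomorphism. So $\Gamma$ acts diagonally and is abelian. If it acts on the line $\Hom_H(V_i,V_j)$ by $\chi$, then $V_j\cong V_i\otimes\chi$. Determinants give $\chi^2=\eps_j/\eps_i$, which is trivial if $\eps^2=1$.

(c) Let $\zeta$ be a primitive $N$th root of unity. The Atkin--Lehner automorphism $w_\zeta$ of $X_1(N)$ sends $(C,P)$ to $(C/\langle P\rangle,Q)$, where the Weil pairing of $P$ and $Q$ is $\zeta$. It takes each newform to a multiple of its complex conjugate \cite[Theorem~4.6.15]{Mi}, so it induces an automorphism of $A_{\Qb}$. If $\sigma\in G$ and $\sigma\zeta=\zeta^d$, the definition gives ${}^\sigma w_\zeta=w_{\zeta^d}=\langle d\rangle w_\zeta$. For $\sigma\in H$ the diamond operator $\langle d\rangle$ is therefore trivial on $A$, which means that $\eps(\sigma)=1$.
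\end{proof}

The second lemma rests on the classical remark that an endomorphism which is Galois invariant up to sign is a homomorphism from a quadratic twist.

\begin{lemma}\label{twist}
If $\eps^2=1$, then $V\otimes\chi\cong V$ for every character $\chi$ of $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b), $D$ is the direct sum of its eigenspaces $D_\chi$, for $\chi\colon\Gamma\to\{\pm1\}$. The action is faithful, so the $\chi$ with $D_\chi\ne0$ generate the character group, and it suffices to treat these. Take a nonzero endomorphism $\varphi\in D_\chi$. Since ${}^\sigma\varphi=\pm\varphi$ for all $\sigma\in G$, its kernel is defined over $\Q$. As $A$ is simple over $\Q$, $\varphi$ is an isogeny. The relation $\sigma\varphi=\chi(\sigma)\varphi\sigma$ on $V$ now says that $\varphi$ is an isomorphism $V\otimes\chi\to V$.
\end{proof}

\section{Proof of the Theorem}

Fix a prime $\fq\mid q$ of $L$ and a prime $\ell\ne q$, and put
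\[
\Delta=v_q(N)-\frac{v_\fq(\cN_L(B))}{e\dim B}.
\]
It suffices to prove that $\Delta=v_q(c\,\ff_L)$. Indeed, $\cN_L(B)$ and $(N/c\,\ff_L)^{\dim B}$ then have the same valuation at every $\fq$, and $c\,\ff_L$ divides $N$ because these valuations are nonnegative.

We have $v_q(N)=a_q(V)/g$ by (A3), and $v_\fq(\cN_L(B))/\dim B=a_\fq(V|_H)/g$ by Lemma~\ref{basic}(a). So \eqref{overQ} and \eqref{overL} give
\begin{equation}\label{delta}
\Delta=\frac1g\int_{-1}^\infty\Bigl(\codim V^{I^u}-\frac{\codim V^{I^u\cap H}}{n(u)}\Bigr)\,du .
\end{equation}
If $e=1$, then $I\subseteq H$ and $\Delta=0=v_q(c\,\ff_L)$. From now on assume $e>1$.

\subsection*{The case $\eps^2=1$}
The space $V^{I^u\cap H}$ is the direct sum of its eigenspaces for the $n(u)$ characters of $\Gamma^u$. Each of these characters extends to $\Gamma$, so by Lemma~\ref{twist} all the eigenspaces have the same dimension. Thus
\[
\dim V^{I^u\cap H}=n(u)\dim V^{I^u}.
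\]
The invariants therefore cancel in \eqref{delta}. Since $\dim V=2g$, we are left with
\[
\Delta=\int_{-1}^\infty\Bigl(2-\frac2{n(u)}\Bigr)\,du .
\]

By Lemma~\ref{basic}(b), $\Gamma^0$ is a quotient of $\Z_q^\times/(\Z_q^\times)^2$. This group has order $2$ for odd $q$, and is $(\Z/8\Z)^\times$ for $q=2$. So there are two possibilities.
\begin{itemize}
\item If $e=2$, the integrand is $1$ where $n(u)>1$ and is $0$ elsewhere. By \eqref{length}, $\Delta=v_q(\ff_L)$.
\item If $e=4$, then $q=2$ and $\Gamma^0=(\Z/8\Z)^\times$. Here $n(u)$ is $4$ on $(-1,1]$, is $2$ on $(1,2]$, and is $1$ afterwards. So $\Delta=2\cdot\frac32+1=4=v_2(\ff_L)+1$.
\end{itemize}
The nontrivial characters of $(\Z/8\Z)^\times$ have conductors $4$, $8$, $8$. For $q=2$, the condition defining $c=2$ says that $\Gamma^0$ has a character of conductor $8$ and one of conductor $4$. This holds exactly when $e=4$. Hence $\Delta=v_q(c\,\ff_L)$ in both cases.

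\subsection*{The case of squarefree $N$}
Choose $\sigma\in I\setminus H$. It acts on $D$ nontrivially and with finite order, hence not unipotently. So it does not act unipotently on $V$. (This is Ribet's argument from \cite{R75}.) In particular $V$ is ramified at $q$, and (A3) gives $a_q(V_i)=v_q(N)=1$ for all $i$.

By \eqref{overQ}, each $V_i^I$ is then a line, and $I^u$ acts trivially on $V$ for all $u>0$. This has three consequences:
\begin{itemize}
\item $n(u)=1$ for $u>0$, so $v_q(c\,\ff_L)=v_q(\ff_L)=1$;
\item $I$ acts on $V$ through its tame quotient, which is abelian;
\item each $\tau\in I$ has eigenvalues $1$ and $\eps_i(\tau)$ on $V_i$.
\end{itemize}
Since $\sigma$ is not unipotent, $\eps(\sigma)\ne1$. So $\sigma$ has distinct eigenvalues on every $V_i$. Now let $\tau\in I\cap H$. On each $V_i$ it commutes with $\sigma$, so it is diagonalizable, and both of its eigenvalues are $1$ by Lemma~\ref{basic}(c). Thus $I\cap H$ acts trivially on $V$. Hence $v_\fq(\cN_L(B))=0$ and $\Delta=1=v_q(c\,\ff_L)$. This proves the Theorem. \qed

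\section{The constant when $c=2$}\label{constant}

The Theorem shows that the formula $2\,\cN_L(B)\,\ff_L^{\dim B}=N^{\dim B}$, stated in \cite{GG} for $c=2$, holds exactly when $\dim B=1$. The following example shows that $c=2$ and $\dim B>1$ can occur together. It relies on tabulated data and plays no part in the proof above.

Let $f$ be the newform on $\Gamma_0(512)$ with $\dim A_f=4$, labelled 512.2.a.g in \cite{LMFDB}. It is the example of $c=2$ given in \cite{GG} after Proposition~10. It has inner twists by all four characters modulo $8$, so $L=\Q(\zeta_8)$ and $D$ has centre $\Q$. Its third coefficient satisfies $a_3^2=6$.

We use the following case of \cite[Theorem~2.2]{GGQ}. Suppose that $\eps=1$ and that $D$ has centre $\Q$. Let $p\nmid N$ be a prime with $a_p\ne0$ that is inert in the quadratic field of some inner twist. Then $D$ is split at $p$ if and only if $v_p(a_p^2)$ is even.

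Since $3$ is inert in $\Q(i)$, the algebra $D$ is not split at $3$. If $B$ were an elliptic curve, $D$ would be $M_4(\Q)$. Hence $\dim B>1$.

\end{document}
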